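\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\title[UMD-valued boundary value problems on Lipschitz domains]
{UMD-valued boundary value problems on Lipschitz domains in Lebesgue, Hardy and BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study harmonic functions with values in a Banach space $\B$ on an arbitrary bounded Lipschitz
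domain with connected boundary. If $\B$ is UMD, we solve the Neumann and regularity problems in the
full scalar range of exponents, and we invert the layer potentials on $\B$-valued Lebesgue, Hardy and
BMO spaces. This extends theorems of Jerison and Kenig, Verchota, and Dahlberg and Kenig to a setting
in which there is no Rellich identity. Conversely, either half of the Rellich inequality, on any one
domain, forces $\B$ to be UMD. The method also applies to elliptic systems, and it shows that the
spectrum of a layer potential is the same for all UMD spaces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u(x,t)$ be the Poisson integral of a smooth, rapidly decreasing function on $\R^n$. At $t=0$ the
tangential derivatives of $u$ are, up to sign, the Riesz transforms of its normal derivative. Hence,
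for $1<p<\infty$,
\begin{equation}\label{I1}
 \frac1C\|\partial_tu(\cdot,0)\|_{p}\le\|\nabla_xu(\cdot,0)\|_{p}\le C\|\partial_tu(\cdot,0)\|_{p}.
\end{equation}
By the theorems of Burkholder and Bourgain (see \cite[Chapter 5]{HNVW}), \eqref{I1} holds for
functions with values in a Banach space $\B$ exactly when $\B$ is UMD, that is, when the Hilbert
transform is bounded on $L^p(\R,\B)$.

There is a parallel theory for square functions, due to Hyt\"onen \cite{Hy} and to Kaiser and Weis
\cite{KW}. Betancor, Castro and Rodr\'iguez-Mesa \cite{BCR} developed it for the Poisson semigroups of
Bessel operators. They proved that, if $\B$ is UMD, the square function built from the normal
derivative gives equivalent norms on $\B$-valued Hardy and BMO spaces. They also characterized UMD by
comparing it with the square function built from a tangential derivative. In these results the
harmonic functions live on a product with a half-line, and lower bounds follow from upper bounds by
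duality and an explicit inversion formula.

Our purpose is to find out whether UMD is still the right condition when the boundary is rough and no
inversion formula exists. Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a bounded Lipschitz domain with
connected boundary, outer normal $\nu$ and surface measure $dS$. We call a function
$k\in C^\infty(\R^{n+1}\setminus\{0\})$ \emph{admissible} if it is odd and homogeneous of degree $-n$.
Let $\mathcal A$ be the algebra generated by the multiplications by functions in $L^\infty(\bd)$ and
by the operators
\begin{equation}\label{I2}
 f\longmapsto{\rm p.v.}\int_{\bd}k(X-Y)f(Y)\,dS(Y),\qquad k\text{ admissible}.
\end{equation}
The counterpart of \eqref{I2} on the graph of a Lipschitz function $\varphi:\R^n\to\R$ is
$$K_\varphi f(x)={\rm p.v.}\int_{\R^n}k\big(x-y,\varphi(x)-\varphi(y)\big)f(y)\,dy .$$
We use the same symbol for an operator and for its extension to $\B$-valued functions. The upper
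bounds for these operators are known. They follow from the theorem of Coifman, McIntosh and Meyer
\cite{CMM} (see also \cite{MC}) and from Figiel's $T(1)$ theorem \cite{Fi}.

\begin{ThA}\label{Th:A}
Let $\B$ be UMD and $1<p<\infty$. Then $K_\varphi$ is bounded on $L^p(\R^n,\B)$. Its norm is
controlled by $n$, $p$, $\|\nabla\varphi\|_\infty$, finitely many derivatives of $k$ on the unit
sphere, and the UMD constant of $\B$. Every operator in $\mathcal A$ is bounded on $L^p(\bd,\B)$.
\end{ThA}

Boundary value problems need lower bounds. Let $\Gamma$ be the fundamental solution of $\Delta$, and
let $\mathcal Sf(X)=\int_{\bd}\Gamma(X-Y)f(Y)\,dS(Y)$ be the single layer potential. Its interior
normal derivative is $(-\frac12I+\mathcal K^*)f$, where
$$\mathcal K^*f(X)={\rm p.v.}\int_{\bd}\nu(X)\cdot\nabla\Gamma(X-Y)f(Y)\,dS(Y).$$
The transpose $\mathcal K$ of $\mathcal K^*$ is the boundary double layer potential, and
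$\mathcal K1=\frac12$. Let $\Pi f$ be the mean value of $f$ on $\bd$, and put
$$T_+=\tfrac12I+\mathcal K^*,\qquad T_-=-\tfrac12I+\mathcal K^*+\Pi .$$
Both operators preserve mean values. We write $F^*$ for the nontangential maximal function of $F$,
$\nabla_{\tan}$ for the tangential gradient, and $H^1(\bd)$ for the atomic Hardy space, constants
included. The scalar theory is due to Jerison and Kenig \cite{JK}, Verchota \cite{Ve}, and Dahlberg
and Kenig \cite{DK}. For the statement about H\"older spaces see \cite{Br} and \cite{FMM}.

\begin{ThA}\label{Th:B}
There are $p_\Omega>2$ and $\alpha_\Omega\in(0,1)$ such that $T_\pm$ are invertible on $L^p(\bd)$ for
$1<p<p_\Omega$, and their transposes are invertible on $C^{\alpha_\Omega}(\bd)$. For these $p$, the
map $\mathcal S:L^p(\bd)\to W^{1,p}(\bd)$ is invertible. A harmonic function $u$ with
$(\nabla u)^*\in L^p(\bd)$ is determined by its boundary values, and up to a constant by
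$\partial_\nu u$.
\end{ThA}

The proof of Theorem~\ref{Th:B} starts from the Rellich identity. This is a quadratic identity,
available for Hilbert valued functions, with no counterpart in a general Banach space. On smoother
boundaries it can be replaced by compactness (see \cite{HMT}), and in the plane by conformal mapping.
Neither device is available for a general Lipschitz domain in higher dimensions.

Among earlier Banach valued results, Arendt, Bernhard and Kreuter \cite{ABK} characterized UMD by
$L^p$ estimates for the Newtonian potential on domains. Hyt\"onen, McIntosh and Portal \cite{HMP}
studied Kato's problem in Banach spaces, taking vector valued resolvent bounds as a hypothesis. The
question whether a scalar energy estimate survives in every UMD space is raised, for a parabolic
equation, in \cite[Problem 4]{SS}. We know of no earlier form of Theorem~\ref{Th:B} that covers all
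Lipschitz domains and all UMD spaces.

We first show that the conclusions of Rellich type arguments pass to every UMD space, although the
arguments themselves do not.

\begin{Th}\label{Th:1}
Let $\B$ be a UMD space and let $T$ be a matrix with $N$ columns and entries in $\mathcal A$.
\begin{itemize}
\item[$(a)$] Let $1<p<\infty$, let $T$ be square, and let $Z$ be an integral operator with a bounded
kernel. If $T+Z$ is invertible on $L^p(\bd,\C^N)$, then it is invertible on $L^p(\bd,\B^N)$.
\item[$(b)$] If $\|f\|_2\le C\|Tf\|_2$ on a closed subspace $\mathcal Y$ of finite codimension in
$L^2(\bd,\C^N)$, then the same inequality holds, with another constant, for all
$f\in\mathcal Y\otimes\B$.
\end{itemize}
\end{Th}

In particular, the spectrum of $\mathcal K^*$ on $L^p(\bd,\B)$ is the same for all UMD spaces
$\B\ne\{0\}$. Thus, by \cite{EFV}, the operator $\lambda I+\mathcal K^*$ of the transmission problem
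is invertible on $L^2(\bd,\B)$ for real $\lambda$ with $|\lambda|>\frac12$. Part $(b)$ applies to the
Rellich inequalities for the layer potentials of the Lam\'e and Stokes systems (\cite{DKV},
\cite{FKV}). Theorem~\ref{Th:1} is false for general Calder\'on-Zygmund operators, already for
$\B=\ell^q$ (see Section~\ref{sub:ex}).

For the Laplacian we also reach the endpoint spaces.

\begin{Th}\label{Th:2}
Let $\B$ be a UMD space and $1<p<p_\Omega$.
\begin{itemize}
\item[$(a)$] The operators $T_\pm$ are invertible on $L^p(\bd,\B)$ and on $H^1(\bd,\B)$. Their
transposes are invertible on $L^{p'}(\bd,\B)$ and on $BMO(\bd,\B)$.
\item[$(b)$] If $g\in L^p(\bd,\B)$ has mean zero, there is a harmonic function $u:\Omega\to\B$, unique
up to a constant, such that $\partial_\nu u=g$ and $\|(\nabla u)^*\|_p\le C\|g\|_p$. If
$g\in H^1(\bd,\B)$ has mean zero, there is a solution with $\|(\nabla u)^*\|_1\le C\|g\|_{H^1}$.
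\item[$(c)$] If $g\in W^{1,p}(\bd,\B)$, there is a unique harmonic function $u:\Omega\to\B$ such that
$u=g$ on $\bd$ and $\|(\nabla u)^*\|_p\le C\|\nabla_{\tan}g\|_p$.
\end{itemize}
\end{Th}

Boundary values are understood as nontangential limits almost everywhere. Note that the range of $p$
does not depend on $\B$. Finally, each of these estimates characterizes UMD on each single domain.

\begin{Th}\label{Th:3}
Let $\B$ be a Banach space and $1<p<p_\Omega$. Let $u$ range over the $\B$-valued functions that are
harmonic in a neighbourhood of $\overline\Omega$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\B$ has the UMD property.
\item[$(ii)$] $\|\nabla_{\tan}u\|_{L^p(\bd,\B^{n+1})}\le C\|\partial_\nu u\|_{L^p(\bd,\B)}$ for all $u$.
\item[$(iii)$] $\|\partial_\nu u\|_{L^p(\bd,\B)}\le C\|\nabla_{\tan}u\|_{L^p(\bd,\B^{n+1})}$ for all $u$.
\item[$(iv)$] $\|\nabla_{\tan}u\|_{L^1(\bd,\B^{n+1})}\le C\|\partial_\nu u\|_{H^1(\bd,\B)}$ for all $u$.
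\end{itemize}
\end{Th}

The proof of Theorem~\ref{Th:1} treats two kinds of scales differently. Across a bounded number of
scales, the scalar estimate applied to $\langle b^*,f\rangle$, $b^*\in\B^*$, controls the averages of
$f$. Across a long range of scales on which the boundary is almost flat, these averages almost solve
an elliptic system of convolution equations, to which Mikhlin's theorem applies. A typical point meets
only boundedly many ranges of either kind. This gives an estimate in measure, which a reverse H\"older
inequality improves to an estimate in $L^p$.

Several ingredients are borrowed. The convolution system is found with the oscillating test functions
of Murat and Tartar \cite{MT}. The stopping times are modelled on the corona decompositions of David
and Semmes \cite{DS} and on the local $T(b)$ argument in \cite{AHLMT}. The last step resembles the real
variable argument of Shen \cite{Sh}.

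Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of the three theorems. Banach
spaces are complex. The values of the positive constants $c$ and $C$ may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Th:1}}\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
We first reduce the theorem to a local statement. If $Q$ is a cube, $\ell(Q)$ is its side, $x_Q$ its
centre, and $\lambda Q$ the concentric cube of side $\lambda\ell(Q)$.

\begin{Prop}\label{Prop}
Let $\B$ be UMD. Let $T=a+K$, where $a\in L^\infty(\R^n,\C^{N\times N})$ and $K=K_\varphi$ is defined
by an $N\times N$ matrix of admissible kernels. Let $O\subset\R^n$ be a cube and $1<p_0<p<p_1<\infty$.
Suppose that $U$ and $V$ are operators, bounded on $L^s(\R^n,\C^N)$ for $p_0\le s\le p_1$, such that
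\begin{equation}\label{UV}
 UTu=u\quad\text{and}\quad 1_OTVu=u\qquad\text{whenever $u\in L^s$ vanishes outside $O$.}
\end{equation}
Then $\|f\|_p\le C\|Tf\|_p$ for every $f\in L^p(\R^n,\B^N)$ supported in $\frac12O$.
\end{Prop}

\begin{proof}[Deduction of Theorem~\ref{Th:1}]
$(a)$ In the identity
$$\begin{pmatrix}I&S_1\\0&I\end{pmatrix}\begin{pmatrix}S+S_1S_2&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-S_2&I\end{pmatrix}=\begin{pmatrix}S&S_1\\-S_2&I\end{pmatrix}$$
the triangular factors are invertible on both the scalar and the $\B$-valued space. By applying it
repeatedly we remove all products, at the cost of increasing $N$. So we may assume that the given
operator is $\mathbf T=\mathbf a+\mathbf K+Z$, where $\mathbf a\in L^\infty$ and $\mathbf K$ is a
matrix of operators \eqref{I2}. By Shneiberg's theorem \cite{Shn}, $\mathbf T$ is invertible on
$L^s(\bd,\C^N)$ for all $s$ in an interval $[p_0,p_1]$ around $p$. The inverses agree, since these
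spaces are nested.

Near any of its points, and after a rotation, $\bd$ is the graph of a Lipschitz function $\varphi$
over a cube $O^*$. We identify this piece with $O^*$ and put $J=(1+|\nabla\varphi|^2)^{1/2}$ and
$T=1_{O^*}\mathbf aJ^{-1}+K_\varphi$. If $u$ is supported in a small cube $O$ concentric with $O^*$,
then $\mathbf TJ^{-1}u=1_{O^*}Tu+Z'u$, where $Z'$ has a bounded kernel. Since
$\|Z'u\|_s\le C|O|^{1/s'}\|u\|_s$, for small $O$ the operator
$$U=(I-1_OJ\mathbf T^{-1}Z'1_O)^{-1}1_OJ\mathbf T^{-1}1_{O^*}$$
is well defined and satisfies \eqref{UV}. We obtain $V$ by applying this construction to the
transpose of $\mathbf T$ and then transposing.

Take a finite Lipschitz partition of unity $\{\chi_i\}$ on $\bd$, subordinate to the pieces
$\frac12O$. Put $[f]=\sup_{\|b^*\|\le1}\|\langle b^*,f\rangle\|_p$. For a scalar function $\phi$ we
have $\|\int\phi f\|\le C\|\phi\|_{p'}[f]$, and this controls all nonsingular terms. Hence
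Proposition~\ref{Prop} gives
$$\|\chi_if\|_p\le C\|\mathbf Tf\|_p+C\|[\mathbf K,\chi_i]f\|_p+C[f].$$
The kernel of the commutator is $O(|X-Y|^{1-n})$. Splitting it at $|X-Y|=\eta$, we bound the second
term by $C\eta\|f\|_p+C_\eta[f]$. Also $[f]\le C\|\mathbf Tf\|_p$, by scalar invertibility. Taking
$\eta$ small, we get $\|f\|_p\le C\|\mathbf Tf\|_p$. The same holds for the transpose of $\mathbf T$
on $L^{p'}(\bd,(\B^*)^N)$, which is the dual of $L^p(\bd,\B^N)$. So $\mathbf T$ is invertible.

$(b)$ Here $T^*T$ is a Fredholm operator on $L^2(\bd,\C^N)$. Let $Z$ be the orthogonal projection onto
a finite dimensional space of bounded functions, chosen so that $Z$ is injective on $\ker T$. Then
$T^*T+Z$ is invertible, and $(a)$ gives $\|f\|_2\le C\|Tf\|_2+C[f]$. For $f\in\mathcal Y\otimes\B$ the
hypothesis gives $[f]\le C\|Tf\|_2$.
\end{proof}

\subsection{}
We now work under the assumptions of Proposition~\ref{Prop}. By density we may assume that $f$ is
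bounded and has finite dimensional range. All vector valued functions below will then have finite
dimensional range, so every scalar operator acts on them. No constant will depend on that dimension.

We may suppose that $1/p_0-1/p_1<1/n$. We fix $r\in(p_0,p)$ and put $q=p_0'$, so that $q>r'$. The
kernel $k(x,y)$ of $K$ satisfies
$$k(x,y)=-k(y,x),\qquad |k(x,y)|\le C|x-y|^{-n},\qquad|\nabla_{x,y}k(x,y)|\le C|x-y|^{-n-1}.$$
We write $\av hR$ for the mean of $h$ on $R$. We write $M$ for the uncentred maximal operator over
cubes, and $M_rh=(M\|h\|^r)^{1/r}$. Distances denoted by $\dist$ are taken in the maximum norm. A
\emph{multiplier} is a Fourier multiplier whose matrix symbol is homogeneous of degree $0$ and smooth
on the sphere. Multipliers are bounded on $L^r(\R^n,\B^N)$ by Mikhlin's theorem
\cite[Section 5.5]{HNVW}.

\begin{Lem}\label{L:comm}
Let $\chi$ be bounded, with $|\nabla\chi|\le C/\ell$. Given finitely many disjoint cubes $P$ of side
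$\rho\ell$, put $\F u=\sum_P1_P(u-\av uP)$. If $1<s_0<s_1<\infty$ and
$\alpha=1-n(1/s_0-1/s_1)>0$, then
$$\|[K,\chi]\F\|_{L^{s_0}\to L^{s_1}}\le C\rho^\alpha\ell^{\alpha-1}.$$
\end{Lem}

\begin{proof}
The kernel of $[K,\chi]$ is $O(\ell^{-1}|x-y|^{1-n})$, and its gradient in $y$ is
$O(\ell^{-1}|x-y|^{-n})$. So the kernel of $[K,\chi]\F$ is at most
$C\ell^{-1}\min(|x-y|^{1-n},\rho\ell|x-y|^{-n})$, and Young's inequality applies.
\end{proof}

A \emph{regular partition} of a dyadic cube $Q$ is a finite partition $\cP$ of $Q$ into dyadic cubes
of side at most $\ell(Q)/4$, such that
$$\ell(R')\le4\ell(R)+\dist(R,R'),\qquad R,R'\in\cP .$$
Dividing each cube into $2^{jn}$ equal cubes gives another regular partition $\cP^j$. We put
$\E_ju=\sum_{P\in\cP^j}\av uP1_P$ and $\F_j=1_Q-\E_j$. For vector valued $u$ we define
$$[u]_G=\sup_{\|b^*\|\le1}\|\langle b^*,u\rangle\|_{L^r(G)},\qquad
\|u\|_\cP=\Big(\sum_{R\in\cP}[u]_R^r\Big)^{1/r}.$$
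Thus $\|\cdot\|_\cP$ is a Bochner norm above the scale of $\cP$ and a weak norm below it. We have
$$\|u\|_\cP\le C\|u\|_{r},\qquad\|\E_ju\|_r\le C_j\|u\|_\cP .$$

Two cubes $R,R'\in\cP$ are \emph{near} if $\dist(R,R')\le\frac12\max(\ell(R),\ell(R'))$, and
\emph{far} otherwise. Near cubes have comparable sides. Put
$$\omega(R,R')=|R|^{1/r}|R'|^{1/r'}\frac{\ell(R)+\ell(R')}{(\ell(R)+\ell(R')+\dist(R,R'))^{n+1}},$$
so that $\omega(R,R')\sim1$ for near cubes. Let $\ell(x)$ be the side of the cube of $\cP$ containing
$x$. The operator with kernel $\ell(x)(\ell(x)+|x-y|)^{-n-1}$ is dominated by $M$. Using this operator
and its transpose, we see that the matrix $\omega$ is bounded on $\ell^r(\cP)$.

For a scalar operator $S$, let $\|S\|_*$ be the least $\eps$ such that
$\|1_RS1_{R'}\|_{L^r\to L^r}\le\eps\,\omega(R,R')$ for all $R,R'\in\cP$. For vector valued $u$
supported in $Q$ it follows that
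$$\|Su\|_\cP\le C\|S\|_*\|u\|_\cP .$$

The transpose $T^t$ acts on row vectors, and $\int(T^tw)u=\int wTu$. Given a constant $C_0$, to be
fixed in Lemma~\ref{L:corona}, we call a row vector $w\in L^q(\R^n,\C^N)$ a \emph{test function} for
the cube $R$ if
\begin{equation}\label{test}
 T^tw\text{ is constant on }R,\qquad\sup_{\lambda\ge1}\av{|w|^q}{\lambda R}\le C_0^q .
\end{equation}

\begin{Lem}\label{L:weak}
Let $\cP$ be a regular partition of $Q\subset O$, and let $u$ be supported in $Q$. Let $S$ range over
a family of multipliers whose symbols are bounded in $C^\infty$ of the sphere. Let $w$ be a test
function for every cube of $\cP$. The following hold, uniformly in $Q$, $\cP$, $S$ and $w$.
\begin{itemize}
\item[$(a)$] $\|Su\|_\cP+\|Ku\|_\cP\le C\|u\|_\cP$, and $\|\E_i(wu)\|_r\le C_i\|u\|_\cP$.
\item[$(b)$] For fixed $i$, $\|\E_iS\F_j\|_*+\|\F_jS\E_i\|_*+\|\E_iwT\F_j\|_*\to0$ as $j\to\infty$.
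\item[$(c)$] There is $j_0$ such that $\|u\|_\cP\le C\|\E_{j_0}u\|_r+C\|Tu\|_\cP$ whenever $u$ is
supported in $\frac12Q$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $R,R'$ be far and let $v$ be scalar. The regularity of the kernel and the cancellation of $\F_jv$
give
\begin{equation}\label{far}
 |R|^{1/r}\sup_{\frac32R}|K\F_j1_{R'}v|\le C2^{-j}\omega(R,R')\|v\|_r ,
\end{equation}
and the same holds for $S$.

$(a)$ By \eqref{far} and scalar boundedness, $\|K\F_0\|_*\le C$. By Theorem~\ref{Th:A},
$\|K\E_0u\|_r\le C\|u\|_\cP$. The proof for $S$ is the same. The last assertion follows from
H\"older's inequality.

$(b)$ Consider $\E_iwT\F_j$. Far cubes are covered by \eqref{far}. Let $R,R'$ be near, let
$P\in\cP^i$ lie in $R$, and put $h=T^t(1_Pw)$. Then
$$\int_PwT\F_j1_{R'}v=\int_{R'}(\F_jh)v,\qquad\|h\|_q\le C|R|^{1/q}.$$
Outside $P$ we have $h=K^t(1_Pw)$. On $P$ we have $h=T^tw-K^t(1_{P^c}w)$, and the first term is
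constant. So, by \eqref{test}, $|\nabla h|\le C_\eta/\ell(R)$ at the points of $R'$ whose distance to
$\partial P$ exceeds $\eta\ell(R)$. Using H\"older's inequality on the remaining layer, we find for
$2^{-j}\le\eta$ that
$$\|\F_jh\|_{L^{r'}(R')}\le\big(C\eta^{1/r'-1/q}+C_\eta2^{-j}\big)|R|^{1/r'} .$$
This proves the assertion for $\E_iwT\F_j$. For $\E_iS\F_j$ we argue in the same way with $h=S^t1_P$,
which is smooth off $\partial P$ and lies in every $L^s$, $1<s<\infty$. That argument also works with
$r'$ in place of $r$, and transposition gives the assertion for $\F_jS\E_i$.

$(c)$ Put $v=\F_ju$. For $R\in\cP$ with $R\subset\frac12Q$, take a cutoff $\theta$ equal to $1$ on
$R$, supported in $\frac32R$, with $|\nabla\theta|\le C/\ell(R)$. By \eqref{UV},
$$\theta v=U\theta Tv+\sum_{R'\in\cP}U[K,\theta]\F_j1_{R'}v .$$
We apply $b^*$ to this identity. We use \eqref{far} for far cubes, and Lemma~\ref{L:comm} with
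$(s_0,s_1)=(p_0,r)$ for near cubes. Summing in $R$, we get
$\|v\|_\cP\le C\|Tv\|_\cP+C2^{-j\alpha}\|v\|_\cP$. The last term is absorbed if $j=j_0$ is large.
Finally, $\|Tv\|_\cP\le\|Tu\|_\cP+C\|\E_{j_0}u\|_r$.
\end{proof}

\subsection{}
In this part we compare $T$ with a multiplier on a range of scales where the graph is almost flat.
Let $\beta=K1$. This is a matrix function in $BMO$, defined modulo constants. Put
$$\Theta=(\nabla\varphi,\beta).$$
For a cube $Q$, let $K_Q$ be the operator obtained from $K$ by replacing $\varphi$ with the linear
function of slope $\av{\nabla\varphi}Q$. It is a multiplier, and its symbol $m_Q$ depends smoothly on
that slope. We say that a function $h$ is \emph{$(l,\delta)$-steady} on a regular partition $\cP$ of
$Q$ if $|\av hP-\av hQ|\le\delta$ for every $P\in\cP^l$. It is then $(j,\delta)$-steady for every
$j\le l$.

\begin{Lem}\label{L:freeze}
For each $\eps>0$ there are $l$ and $\delta>0$ with the following property. If $\Theta$ is
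$(l,\delta)$-steady on $\cP$, and $u=\E_0u$ is vector valued and supported in $\frac12Q$, then
$$\big\|Ku-K_Qu-(\beta-\av\beta Q)u\big\|_{L^r(Q)}\le\eps\|u\|_r .$$
\end{Lem}

\begin{proof}
Let $\kappa$, and then $\eta$, be small. Passing to a refinement of $\cP$ of order depending on
$\kappa$, we may assume that $R^*=\kappa^{-1}R$ lies in $Q$ for every $R\in\cP$ contained in
$\frac12Q$. Put $\psi(x)=\varphi(x)-\av{\nabla\varphi}Q\cdot x$. We claim that, for $l$ large and
$\delta$ small,
\begin{equation}\label{flat}
 |\psi(x)-\psi(y)|\le\eta\,(|x-y|+\ell(x)),\qquad x,y\in Q.
\end{equation}
Let $t=|x-y|+\ell(x)$, and take a cube $Q^*\subset Q$ of side comparable to $t$ that contains $x$ and
$y$. The cubes of $\cP^l$ meeting $Q^*$ have side at most $C2^{-l}t$. So the mean of $\nabla\psi$ on
any subcube of $Q^*$ of side $\rho t$ is at most $\delta+C2^{-l}/\rho$. Sliding such a subcube from
$x$ to $y$ gives $|\psi(x)-\psi(y)|\le Ct(\rho+\delta+2^{-l}/\rho)$. This proves \eqref{flat}.

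The function $\tilde\psi(x)=\inf_{y\in Q}(\psi(y)+\eta|x-y|)$ is $\eta$-Lipschitz on $\R^n$, and
$0\le\psi(x)-\tilde\psi(x)\le\eta\ell(x)$ on $Q$. Write $\sigma=\av{\nabla\varphi}Q$, and let
$\tilde K$ be the operator associated with the function $\sigma\cdot x+\tilde\psi(x)$. Then
$\eta^{-1}(\tilde K-K_Q)$ is the operator on the graph of $\tilde\psi/\eta$ with kernel
$$\eta^{-1}\big(k(z,\sigma\cdot z+\eta t)-k(z,\sigma\cdot z)\big)\zeta(t/|z|),
\qquad(z,t)\in\R^n\times\R,$$
where $\zeta\in C_c^\infty(\R)$ is even and equals $1$ on $[-1,1]$. These kernels are admissible, with
bounds independent of $\eta$. By Theorem~\ref{Th:A},
\begin{equation}\label{Ktilde}
 \|(\tilde K-K_Q)v\|_r\le C\eta\|v\|_r
\end{equation}
for scalar or vector valued $v$.

On $Q\times Q$, the kernel of $D=K-\tilde K$ satisfies
$$|d(x,y)|\le C|x-y|^{-n}\min\Big(1,\eta\,\frac{\ell(x)+\ell(y)}{|x-y|}\Big).$$
Put $\vartheta=1/(2r)$. If $R\ne R'$ are near and $x\in R$, this gives
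$\int_{R'}|d(x,y)|\,dy\le C(\eta\ell(R)/\dist(x,\partial R))^\vartheta$. The case of far cubes is
immediate. So for all $R\neq R'$,
\begin{equation}\label{offdiag}
 \Big\|\int_{R'}|d(\cdot,y)|\,dy\Big\|_{L^r(R)}\le C\eta^\vartheta\omega(R,R')|R'|^{1/r}.
\end{equation}
Hence $Du$ differs from $\sum_R1_R(D1_R)u$ by at most $C\eta^\vartheta\|u\|_r$ in $L^r(Q)$.

It remains to compare $D1_R$ with $\beta-\av\beta Q$ on a cube $R\subset\frac12Q$ of $\cP$. We write
$$\beta-D1_R=(\beta-K1_{R^*})+K_Q1_{R^*}+(\tilde K-K_Q)1_{R^*}+D1_{R^*\setminus R}.$$
The first two terms have oscillation at most $C\kappa$ on $R$; for the second we use $K_Q1=0$. By
\eqref{Ktilde} and \eqref{offdiag}, the last two have norm at most $C\eta^\vartheta|R^*|^{1/r}$ in
$L^r(R)$. By antisymmetry, $D1_R$ has mean zero on $R$. Therefore
$$\|D1_R-(\beta-\av\beta Q)\|_{L^r(R)}\le C(\kappa+\kappa^{-n}\eta^\vartheta+\delta)|R|^{1/r},$$
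and the lemma follows.
\end{proof}

To a row vector $w$ and a cube $Q$ we attach the function and the symbol
$$W(w,Q)=\big(w(a+\beta-\av\beta Q),\,w\big),\qquad
\Sigma(w,Q;\xi)=\av{w(a+\beta-\av\beta Q)}Q+\av wQ\,m_Q(\xi).$$
If $w$ is a test function for $Q$, the John-Nirenberg inequality gives $\av{|W(w,Q)|}Q\le CC_0$.

The next lemma is the main step. Its constant does not depend on the number of scales between $Q$ and
$\cP$.

\begin{Lem}\label{L:main}
Given $m$ and $C_0$, there are $C$, $l$ and $\delta>0$ with the following property. Let $\cP$ be a
regular partition of $Q\subset O$. Let $w_1,\dots,w_m$ be test functions for $Q$ and for all cubes of
$\cP$, such that
\begin{equation}\label{ell}
 \max_\mu|\Sigma(w_\mu,Q;\xi)e|\ge\tfrac18|e|,\qquad e\in\C^N,\ \xi\ne0 .
\end{equation}
Suppose that $\Theta$ and all the functions $W(w_\mu,Q)$ are $(l,\delta)$-steady on $\cP$. Then every
vector valued $f\in L^r$ supported in $\frac12Q$ satisfies
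$$\|f\|_\cP\le C\|Tf\|_\cP+C[f]_Q .$$
\end{Lem}

\begin{proof}
Let $\Sigma$ be the multiplier whose symbol has the rows $\Sigma(w_\mu,Q;\xi)$. By \eqref{ell},
$\Lambda=(\Sigma^*\Sigma)^{-1}\Sigma^*$ is a multiplier, and $\Lambda\Sigma=I$. Both symbols have
bounds independent of $Q$. We write
$$f=\Lambda1_{Q^c}\Sigma f+\Lambda\F_i\Sigma f+\Lambda\E_i\Sigma f .$$
Outside $Q$ we have $\|\Sigma f(x)\|\le C|x-x_Q|^{-n}|Q|^{1/r'}[f]_Q$. So the first term has norm at
most $C[f]_Q$ in $L^r$. By Lemma~\ref{L:weak}$(a)$ and $(b)$, $\|\E_{j_0}\Lambda\F_i\Sigma f\|_r$ is
an arbitrarily small multiple of $\|f\|_\cP$ when $i$ is large. By Lemma~\ref{L:weak}$(c)$ we can
therefore fix $i$ so that
\begin{equation}\label{step1}
 \|f\|_\cP\le C\|Tf\|_\cP+C[f]_Q+C\|\E_i\Sigma f\|_r .
\end{equation}

Let $w=w_\mu$, and let $\Sigma_\mu$ be the corresponding row of $\Sigma$. For $j\ge i$ put $u=\E_jf$.
Then
$$\E_i\Sigma_\mu f=\E_i(wTf)-\E_i(wT-\Sigma_\mu)\F_jf-\E_i(wT-\Sigma_\mu)u .$$
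The first term has norm at most $C\|Tf\|_\cP$ in $L^r$. Given $\eps>0$, Lemma~\ref{L:weak}$(b)$ lets
us fix $j$ so that the second has norm at most $\eps\|f\|_\cP$.

For the third term, put $z=w(a+\beta-\av\beta Q)$ and $v=Ku-K_Qu-(\beta-\av\beta Q)u$. On $Q$ we have
$$(wT-\Sigma_\mu)u=(z-\av zQ)u+(w-\av wQ)\E_lK_Qu+(w-\av wQ)\F_lK_Q\E_ju+wv .$$
Take $l\ge j$ and apply $\E_i=\E_i\E_l$. By steadiness, the first two terms contribute at most
$C\delta\|u\|_r$. If $l$ is large and $\delta$ is small, the last two contribute an arbitrarily small
multiple of $\|u\|_r$. This follows from Lemma~\ref{L:weak}$(a)$ and $(b)$, and from
Lemma~\ref{L:freeze} applied to $\cP^j$. Since $\|u\|_r\le C_j\|f\|_\cP$, we can choose $l$ and
$\delta$ so that the total is at most $\eps\|f\|_\cP$. For small $\eps$ these terms are absorbed in
\eqref{step1}.
\end{proof}

\subsection{}
We now construct the test functions. A dyadic cube $R\subset Q$ has \emph{depth} $j$ in $Q$ if
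$\ell(R)=2^{-j}\ell(Q)$.

\begin{Lem}\label{L:create}
There are $d\ge2$, $l_1$, $\delta_1>0$ and $C$ with the following property. Let $Q\subset O$ be a
dyadic cube such that
\begin{equation}\label{quiet}
 |\av\Theta P-\av\Theta Q|\le\delta_1\quad\text{for all $P$ of depth $l_1$ in $Q$.}
\end{equation}
Let $e\in\C^N$ and $\xi\in\R^n$ be unit vectors. Then there are a row vector $w$ and a cube $Q'$ of
depth $d$ in $Q$ such that $\|w\|_q\le C|Q|^{1/q}$, $T^tw$ is constant on $Q'$, and
$\Sigma(w,Q';\xi)e=1$.
\end{Lem}

\begin{proof}
Dilations preserve all the bounds that we use, so we assume $\ell(Q)=1$. Let
$\phi_\lambda(x)=1_{\frac12Q}(x)e^{i\lambda\xi\cdot x}$, and let $\lambda\to\infty$. By Plancherel's
theorem and interpolation, $(K_Q-m_Q(\xi))\phi_\lambda\to0$ in $L^r$. By an integration by parts,
$1_{Q^c}K\phi_\lambda\to0$ in $L^{p_0}$. Both limits are uniform in $Q$ and $\xi$.

Given $\eps>0$, we fix $\lambda$ large. We then let $\phi$ be the average of $\phi_\lambda$ over the
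cubes of a large depth $d$. We obtain $|\phi|\le1$, $\int|\phi|^2\ge2^{-n-1}$, and
$$\|(K_Q-m_Q(\xi))\phi\|_r+\|1_{Q^c}K\phi\|_{p_0}\le\eps .$$
Let $u=\phi e$, and let $\bar u$ be the conjugate row vector. Put $w=U^t\bar u$. Then $\|w\|_q\le C$,
with $C$ independent of $\eps$. By \eqref{UV}, $T^tw=\bar u$ on $O$. If $l_1$ is large and $\delta_1$
is small, Lemma~\ref{L:freeze} gives
$$\int|\phi|^2=\int wTu=\int_Q\phi\,w\big(a+\beta-\av\beta Q+m_Q(\xi)\big)e+O(\eps).$$
For small $\eps$ the last integral has modulus at least $2^{-n-2}$. So there is a cube $Q'$ of depth
$d$ on which the mean of $w(a+\beta-\av\beta Q+m_Q(\xi))e$ has modulus at least $\frac14$. After
decreasing $\delta_1$, we get $|\Sigma(w,Q';\xi)e|\ge\frac18$. It remains to multiply $w$ by a
constant.
\end{proof}

A \emph{tree} is a family of dyadic cubes that has a largest element, its top, and contains every
dyadic cube lying between one of its members and the top. We write
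$\Delta_Rh=\sum_{P}1_P(\av hP-\av hR)$, where the sum is over the children $P$ of $R$.

\begin{Lem}\label{L:corona}
There are $m$, $C_0$ and $C$ with the following property. Let $Q_0\subset O$ be dyadic. For each
$\mu=1,\dots,m$, the dyadic subcubes of $Q_0$ can be divided into a family $\mathcal B_\mu$ and
disjoint trees $\cT$, with tops $Q_\cT$, so that:
\begin{itemize}
\item[$(a)$] A child of a cube of $\cT$ belongs to $\cT$ or to $\mathcal B_\mu$.
\item[$(b)$] Each tree carries a row vector $w_\cT$ that is a test function for all $R\in\cT$.
Moreover $|\av\beta R-\av\beta{Q_\cT}|\le1$ for $R\in\cT$.
\item[$(c)$] If $Q$ belongs to no $\mathcal B_\mu$, the test functions of the $m$ trees containing $Q$
satisfy \eqref{ell}.
\item[$(d)$] $\displaystyle\sum_{R\in\mathcal B_\mu}|R|
+\sum_\cT\sum_{R\in\cT}\|\Delta_RW(w_\cT,Q_\cT)\|_2^2\le C|Q_0|$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix unit vectors $e$ and $\xi$. We construct a family $\mathcal B$ and trees by processing
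\emph{initial} cubes, the first of which is $Q_0$.

If an initial cube $Q$ fails \eqref{quiet}, we put it in $\mathcal B$ and declare its children
initial. Otherwise we take $w$ and $Q'$ from Lemma~\ref{L:create}. We put the cubes of depth less than
$d$ in $Q$ into $\mathcal B$, and we declare initial those of depth $d$ other than $Q'$. The function
$$h=w\big(a+\beta-\av\beta{Q'}+m_{Q'}(\xi)\big)e$$
satisfies $\av h{Q'}=1$ and $\av{|h|^{r'}}{Q'}\le C$. We also declare initial the maximal dyadic cubes
$R\subset Q'$ for which one of the following holds:
$$({\rm I})\ \operatorname{Re}\av hR<\tfrac12,\qquad
({\rm II})\ \sup_{\lambda\ge1}\av{|w|^q}{\lambda R}>C_0^q,\qquad
({\rm III})\ |\av\Theta R-\av\Theta{Q'}|>\delta_0 .$$
The subcubes of $Q'$ contained in none of them form a tree $\cT$, and we put $w_\cT=w$. Every initial
cube belongs to $\mathcal B$. So $(a)$ and $(b)$ hold, provided $\delta_0\le1$.

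Let $G$ be the complement in $Q'$ of the stopping cubes of type (I). Then
$$|Q'|=\operatorname{Re}\int_{Q'}h\le\tfrac12|Q'|+C|G|^{1/r}|Q'|^{1/r'},$$
so $|G|\ge2c_1|Q'|$ for a fixed $c_1>0$. The cubes of type (II) lie in $\{M(|w|^q)>C_0^q\}$. We fix
$C_0$ so that this set has measure at most $c_1|Q'|$. In particular $Q'\in\cT$.

Let $G_\cT$ be the part of $Q'$ covered by no stopping cube. The orthogonality of martingale
differences, applied to the cubes of type (III), gives
$$c_1|Q'|\le|G_\cT|+\delta_0^{-2}\sum_{R\in\cT}\|\Delta_R\Theta\|_2^2 .$$
The sets $G_\cT$ are disjoint, and $\sum_{R\subset Q_0}\|\Delta_R\Theta\|_2^2\le C|Q_0|$ because
$\Theta\in BMO$. Hence $\sum_\cT|Q_\cT|\le C|Q_0|$.

If $Q$ fails \eqref{quiet}, then $|Q|\le C\sum\|\Delta_R\Theta\|_2^2$, where the sum is over the cubes
of depth less than $l_1$ in $Q$. It follows that $\sum_{R\in\mathcal B}|R|\le C|Q_0|$. The means of
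$|W(w,Q')|$ are bounded on the cubes of $\cT$, and so also on their children. Hence
$\sum_{R\in\cT}\|\Delta_RW(w,Q')\|_2^2\le C|Q'|$. This proves $(d)$.

For $R\in\cT$ we have $|\Sigma(w,R;\xi)e-\av hR|\le CC_0\delta_0$. We fix $\delta_0$ so that this is
at most $\frac14$. Then $|\Sigma(w,R;\xi)e|\ge\frac14$. On pairs of unit vectors, the map
$(e',\xi')\mapsto\Sigma(w,R;\xi')e'$ has Lipschitz constant at most $CC_0$, and $C_0$ does not depend
on $(e,\xi)$. So $(c)$ follows if we carry out the construction for each point $(e_\mu,\xi_\mu)$ of a
sufficiently fine finite net.
\end{proof}

\subsection{}
We combine Lemmas~\ref{L:main} and \ref{L:corona} to obtain an estimate in measure. For vector valued
$f\in L^r$ put
$$\cN_f(Q)=\sup_{\lambda\ge1}|\lambda Q|^{-1/r}\big([f]_{\lambda Q}+[Kf]_{\lambda Q}\big),\qquad
\cM_f(Q)=\cN_f(Q)+\av{\|Tf\|^r}Q^{1/r}.$$
Both quantities increase at most by a constant factor when we pass from a cube to a child. Also
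$\cN_f(R')\le C\cN_f(R)$ whenever $R\subset R'$.

\begin{Lem}\label{L:measure}
For each $\eta>0$ there is $A$ such that, for every $f$ and every dyadic $Q_0\subset O$,
$$\Big|\Big\{x\in Q_0:\sup_{x\in R\subset Q_0}\cN_f(R)>A\,\cM_f(Q_0)\Big\}\Big|\le\eta|Q_0|,$$
where the supremum is over dyadic cubes.
\end{Lem}

\begin{proof}
We apply Lemma~\ref{L:corona} to $Q_0$, take $l$ and $\delta$ from Lemma~\ref{L:main}, and fix an
integer $n_0$. Call a cube \emph{bad} if it belongs to some $\mathcal B_\mu$ or has depth $n_0$ in
$Q_0$. Put
$$\alpha_R=|R|\,1_{\{R\text{ is bad}\}}+\|\Delta_R\Theta\|_2^2
+\sum_{\cT\ni R}\|\Delta_RW(w_\cT,Q_\cT)\|_2^2 ,$$
where $\cT$ ranges over the trees of all $m$ families. Then $\sum_{R\subset Q_0}\alpha_R\le C|Q_0|$.

To each $Q$ of depth at most $n_0$ we shall assign a partition of $Q$ into smaller dyadic cubes,
called its \emph{successors}, such that
\begin{gather}
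 |Q|\le C\sum\{\alpha_R:\ R\subset Q,\ R\text{ strictly contains a successor of }Q\},\label{S1}\\
 \sum\{|R|:\ R\text{ is a successor of }Q,\ \cM_f(R)>t\cM_f(Q)\}\le Ct^{-r}|Q|,\quad t\ge1.\label{S2}
\end{gather}

If $Q$ is bad, put $\mathcal U=\{Q\}$. Otherwise let $w_1,\dots,w_m$ be the test functions of the
trees containing $Q$. In this case $\mathcal U$ consists of the maximal dyadic $R\subset Q$ that are
bad, or for which $|\av hR-\av hQ|>\delta$ with $h$ one of the functions $\Theta$, $W(w_\mu,Q)$.

The family $\mathcal U$ is a finite partition of $Q$. A subcube of $Q$ that strictly contains a cube
of $\mathcal U$ belongs to the same trees as $Q$. For such a subcube $R'$,
Lemma~\ref{L:corona}$(b)$ gives $\|\Delta_{R'}W(w_\mu,Q)\|_2^2\le C\alpha_{R'}$. By orthogonality,
every subfamily $\mathcal F\subset\mathcal U$ therefore satisfies
\begin{equation}\label{mass}
 \sum_{R\in\mathcal F}|R|\le C\sum\{\alpha_{R'}:\ R\subset R'\subset Q\text{ for some }R\in\mathcal F\}.
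\end{equation}

\emph{Case 1: some $R\in\mathcal U$ has depth at most $l+9$ in $Q$.} The successors are the cubes of
depth $l+10$ in $Q$. Then \eqref{S1} follows from \eqref{mass}. Since $\cM_f\le C\cM_f(Q)$ on all
successors, \eqref{S2} holds as well.

\emph{Case 2: there is no such cube.} For $R\in\mathcal U$ put $\rho_R=2^{l+4}\ell(R)$, so that
$\rho_R<\ell(Q)/32$. For $x\in Q$ let
$$s(x)=\max\Big\{\tfrac14\dist(x,\tfrac18Q),\ \max_{R\in\mathcal U}\big(\rho_R-\dist(x,x_R)\big)\Big\}.$$
Let $\cP$ consist of the maximal dyadic cubes $P\subset Q$ with $\ell(P)\le\inf_Ps$. The function $s$
is $1$-Lipschitz, bounded away from zero, and at most $\ell(Q)/8$. Hence
$\ell(P)\le s\le4\ell(P)$ on $P$, and $\cP$ is a regular partition.

On $R\in\mathcal U$ we have $s>2^{l+3}\ell(R)$. So every cube of $\cP^l$ strictly contains a cube of
$\mathcal U$, and all the hypotheses of Lemma~\ref{L:main} hold. The successors of $Q$ are the cubes
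of $\cP^{l+5}$.

To prove \eqref{S1}, consider the cubes $\hat R=\{x:\dist(x,x_R)\le\rho_R\}$, $R\in\mathcal U$. Let
$\mathcal F$ consist of those $R$ for which $\hat R$ is maximal under inclusion and meets
$\frac1{16}Q$. The corresponding cubes $\hat R$ cover $\frac1{16}Q$, so
$\sum_{R\in\mathcal F}|R|\ge c|Q|$. For $R\in\mathcal F$ we have $x_R\in\frac18Q$, and maximality
gives $s(x_R)=\rho_R$. Thus $R$ strictly contains a successor, and \eqref{mass} gives \eqref{S1}.

To prove \eqref{S2}, put $f_1=1_{\frac12Q}f$ and $f_2=f-f_1$. Since $K$ is bounded on scalar $L^r$,
$$[f_2]_Q+[Kf_2]_Q\le C|Q|^{1/r}\cN_f(Q).$$
So the mean of $Kf_2$ on $\frac14Q$ has norm at most $C\cN_f(Q)$. By the regularity of the kernel,
the same bound holds for its oscillation there. Hence $\|Kf_2\|\le C\cN_f(Q)$ on $\frac14Q$. The cubes
of $\cP$ not contained in $\frac14Q$ have side at least $c\ell(Q)$, so their number is bounded. It
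follows that
$$\|f_2\|_\cP+\|Kf_2\|_\cP\le C|Q|^{1/r}\cN_f(Q).$$
We apply Lemma~\ref{L:main} and Lemma~\ref{L:weak}$(a)$ to $f_1$, and obtain
$$\|f\|_\cP+\|Kf\|_\cP\le C|Q|^{1/r}\cM_f(Q).$$
So the function
$$\Phi=\|Tf\|^r1_Q+\sum_{P\in\cP}|P|^{-1}\big([f]_P^r+[Kf]_P^r\big)1_P$$
has integral at most $C|Q|\cM_f(Q)^r$.

Let $P\in\cP$ and $\lambda\ge1$. If $\lambda P\subset Q$, the cubes of $\cP$ meeting $\lambda P$ lie
in $C\lambda P$. Otherwise $\lambda\ell(P)\ge c\ell(Q)$. Therefore
$\cM_f(P)^r\le C\cN_f(Q)^r+C\inf_PM\Phi$, and the weak type $(1,1)$ of $M$ gives \eqref{S2}.

We now take successors repeatedly, starting from $Q_0$. Let $\mathcal G$ consist of $Q_0$ and of the
resulting cubes of depth at most $n_0$. The families of cubes that occur in \eqref{S1} are disjoint for
different $Q\in\mathcal G$. Hence $\sum_{Q\in\mathcal G}|Q|\le C|Q_0|$.

Consequently, outside a set of measure $C(J^{-1}+t^{-r})|Q_0|$, a point $x$ lies in at most $J$ cubes
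of $\mathcal G$, and $\cM_f$ grows at most by the factor $t$ at each step. Such a point lies in a cube
$R$ of depth greater than $n_0$ with $\cM_f(R)\le t^J\cM_f(Q_0)$. Then $\cN_f\le Ct^J\cM_f(Q_0)$ on
all cubes of depth at most $n_0$ containing $x$. No constant depends on $n_0$. We choose $J$ and $t$
large in terms of $\eta$, and let $n_0\to\infty$.
\end{proof}

\subsection{}
The last ingredient is a reverse H\"older inequality that bounds a Bochner norm by weak norms. It
holds in every Banach space.

\begin{Lem}\label{L:RH}
There is $L\ge3$ such that, if $LQ\subset O$, $h\in L^r$ is vector valued, and $Th=0$ on $LQ$, then
$$\|h\|_{L^{p_1}(3Q)}+\|Kh\|_{L^{p_1}(3Q)}\le C|Q|^{1/p_1}\cN_h(Q).$$
\end{Lem}

\begin{proof}
We may assume $\ell(Q)=\cN_h(Q)=1$. Let $\mathcal X$ be the projective tensor product of
$L^{p_1}(\R^n,\C^N)$ and $\B$. It embeds in $L^{p_1}(\R^n,\B^N)$, and every bounded operator on scalar
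$L^{p_1}$ acts boundedly on it.

Put $\alpha=1-n(1/r-1/p_1)$, fix an integer $D>n/\alpha$, and let $L=4^{D+2}$. For $0\le j\le D$ take
a smooth cutoff $\chi_j$ equal to $1$ on $4^{j+1}Q$ and supported in $2\cdot4^{j+1}Q$. Since
$T(\chi_jh)=[K,\chi_j]h$, \eqref{UV} gives
\begin{equation}\label{iter}
 \chi_jh=S_j(\chi_{j+1}h)-Uv_j,\qquad S_j=U[K,\chi_j]1_{LQ},\qquad v_j=\chi_jK((1-\chi_{j+1})h).
\end{equation}

We have $v_j(x)=\chi_j(x)\Psi(x,\varphi(x))$, where
$$\Psi(x,t)=\int k(x-y,t-\varphi(y))(1-\chi_{j+1}(y))h(y)\,dy,\qquad x\in3\cdot4^{j+1}Q,\ t\in\R .$$
By applying functionals, we see that each derivative of $\Psi$ of positive order is bounded. The mean
on $Q$ of $\Psi(x,\varphi(x))=Kh(x)-K(\chi_{j+1}h)(x)$ is also bounded. We multiply $\Psi$ by a smooth
cutoff in $(x,t)$ and expand it in an absolutely convergent Fourier series. This gives
$\|v_j\|_{\mathcal X}\le C$.

By Young's inequality, $S_j$ is bounded from $L^r(LQ)$ to $L^{p_1}$. By Lemma~\ref{L:comm}, it is
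within $C2^{-i\alpha}$ of an operator of rank at most $C2^{in}$, for every $i\ge0$. Hence
$S_0\cdots S_{D-1}$ is within $C2^{-iD\alpha}$ of an operator of rank at most $C2^{in}$. The nuclear
norm of an operator is at most its rank times its norm. Since $D\alpha>n$, a telescoping sum shows
that $S_0\cdots S_{D-1}:L^r(LQ)\to L^{p_1}$ is nuclear. Therefore
$$\|S_0\cdots S_{D-1}(\chi_Dh)\|_{\mathcal X}\le C[h]_{LQ}\le C .$$
Iterating \eqref{iter}, we get $\|\chi_0h\|_{\mathcal X}\le C$, and so
$\|K(\chi_0h)\|_{\mathcal X}\le C$. Finally, $K((1-\chi_0)h)$ is bounded on $3Q$, by the argument used
for $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop}]
Let $g=Tf$, and put $F(x)=\sup_{R\ni x}\cN_f(R)$, where $R$ is dyadic. Then $F\le C(M_rf+M_rKf)$, so
$F\in L^p$. By Lebesgue's theorem, $\|f\|\le CF$ almost everywhere.

We have $[f]_{\R^n}+[Kf]_{\R^n}\le C[f]_O$, and $\|Kf\|\le C[f]_O$ outside $\frac34O$. Hence there is
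$\tau_0=C[f]_O$ such that $\cN_f(Q)>\tau_0$ implies $LQ\subset O$. By \eqref{UV}, applied to the
functions $\langle b^*,f\rangle$, we have $\tau_0\le C\|g\|_p$.

Let $\tau\ge\tau_0$, and let $Q$ be a maximal dyadic cube with $\cN_f(Q)>\tau$. Then
$\cN_f(Q)\le C\tau$. Suppose that $M_rg\le\gamma\tau$ at some point of $Q$, where $\gamma\le1$. We put
$$f_1=V(1_{LQ}g),\qquad h=f-f_1 .$$
On $LQ$ we have $Tf_1=g$ and $Th=0$. The scalar bounds for $V$ and $K$ give
$\cM_{f_1}(Q)\le C\gamma\tau$. Hence $\cN_h(Q)\le C\tau$. For $x\in R\subset Q$,
$$\cN_f(R)\le\cN_{f_1}(R)+C\tau+CM_r(1_{3Q}h)(x)+CM_r(1_{3Q}Kh)(x).$$
Let $b$ be large. We apply Lemma~\ref{L:RH} to $h$, and Lemma~\ref{L:measure} with $\eta=b^{-p_1}$ to
$f_1$. If $\gamma$ is small in terms of $b$, we find that
$|\{x\in Q:F(x)>b\tau\}|\le Cb^{-p_1}|Q|$. Summing over $Q$, we obtain
$$|\{F>b\tau\}|\le Cb^{-p_1}|\{F>\tau\}|+|\{M_rg>\gamma\tau\}|,\qquad\tau\ge\tau_0,$$
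with $C$ independent of $b$.

Since $\{F>\tau_0\}\subset O$, the finite quantity
$I=\int_{\tau_0}^\infty p\tau^{p-1}|\{F>\tau\}|\,d\tau$ satisfies
$$I\le(b\tau_0)^p|O|+Cb^{p-p_1}I+C_b\|g\|_p^p .$$
We fix $b$ so that the middle term can be absorbed. Then
$\|f\|_p^p\le C(\tau_0^p|O|+I)\le C\|g\|_p^p$.
\end{proof}

\subsection{}\label{sub:ex}
We show that Theorem~\ref{Th:1} does not extend to arbitrary Calder\'on-Zygmund operators. We use a
wavelet shift of the kind used by Tchamitchian and Lemari\'e to show that invertibility may depend on
$p$ (see \cite{MC}).

Let $\{\psi_I\}$ be Meyer's wavelet basis of $L^2(\R)$. Put $S\psi_I=\psi_{I^+}$, where $I^+$ is the
right half of $I$. Then $S$ is a Calder\'on-Zygmund operator and an isometry of $L^2(\R)$. Let
$2<q<\infty$. The norm of $(f_k)$ in $L^2(\R,\ell^q)$ is comparable to that of the sequence of wavelet
square functions of the $f_k$. For $1\le k\le2^j$ let
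$$f_k=\sum\big\{|I|^{1/2}\psi_I:\ I\subset[0,1),\ |I|=2^{-kj}\big\}.$$
Then $\|(f_k)\|\sim2^{j/q}$. The square function of $S^jf_k$ is $2^{j/2}1_{G_k}$, where the sets
$G_k\subset[0,1)$ are independent and have measure $2^{-j}$. So $\|(S^jf_k)\|\ge c2^{j/2}$, and the
spectral radius of $S$ on $L^2(\R,\ell^q)$ is at least $2^{1/2-1/q}>1$. Hence, for some $\lambda$, the
operator $\lambda I-S$ is invertible on $L^2(\R)$ but not on $L^2(\R,\ell^q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Th:2}}\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
We begin with $(a)$. The assertions about $L^p$ and $L^{p'}$ follow from Theorems~\ref{Th:B} and
\ref{Th:1}.

For the endpoint spaces, let $T=T_\pm$ and $\alpha=\alpha_\Omega$. Fix $s\in(1,2)$ with
$n/s'<1-\alpha$. Let $g$ be a $\B$-valued atom. That is, $g$ has mean zero, is supported in a surface
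ball of centre $X_0$ and radius $\rho$, and satisfies $\|g\|\le\rho^{-n}$. Then $f=T^{-1}g$ has mean
zero and $\|f\|_s\le C\rho^{-n/s'}$. We claim that
\begin{equation}\label{mol}
 \|f\|_{L^s(\{R\le|X-X_0|\le2R\})}\le C(\rho/R)^\alpha R^{-n/s'},
 \qquad4\rho\le R\le\operatorname{diam}\Omega .
\end{equation}

Take a cutoff $\chi$ equal to $1$ on this annulus and to $0$ on the support of $g$, with
$0\le\chi\le1$ and $|\nabla\chi|\le C/R$. Then $\chi f=T^{-1}Sg$, where $S=[T,\chi]T^{-1}$. The kernel
$c(X,Y)$ of $[\mathcal K,\chi]$ satisfies
$$|c(X,Y)|\le\frac{C\min(1,|X-Y|/R)}{|X-Y|^n},\qquad
|c(X,Y)-c(X',Y)|\le\frac{C|X-X'|}{R\,|X-Y|^n},$$
the second estimate for $|X-Y|\ge2|X-X'|$. It follows that $\|c(X,\cdot)\|_s\le CR^{-n/s'}$ and
$$\|c(X,\cdot)-c(X',\cdot)\|_s\le CR^{-n/s'}\min\big(1,|X-X'|/R\big)^{1-n/s'}.$$
So $[\mathcal K,\chi]$ maps $L^{s'}$ into $C^\alpha$ with norm at most $CR^{-\alpha-n/s'}$. The same
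is clearly true of $[\Pi,\chi]$. By Theorem~\ref{Th:B}, it is then true of
$S^t=-(T^t)^{-1}[T^t,\chi]$.

A scalar operator with values in $C^\alpha$ extends, with comparable norm, to functions with values in
any Banach space. Hence, for $\phi\in L^{s'}(\bd,\B^*)$,
$$\Big|\int\langle\phi,Sg\rangle\,dS\Big|
=\Big|\int\langle S^t\phi-S^t\phi(X_0),g\rangle\,dS\Big|
\le C\rho^\alpha R^{-\alpha-n/s'}\|\phi\|_{s'} .$$
Since $T^{-1}$ is bounded on $L^s(\bd,\B)$, this proves \eqref{mol}.

Thus $T^{-1}$ maps atoms to molecules. So does $T$, because it preserves means and the kernel of
$\mathcal K^*$ is regular in the variable of integration. Molecules are bounded in $H^1(\bd,\B)$, by
the argument of \cite{CW}, which is valid in every Banach space. Constants are covered by the $L^s$
bounds.

We have $BMO(\bd,\B^*)\subset L^{s'}(\bd,\B^*)$. Testing against atoms and constants now shows that
$T^t$ and its inverse are bounded on $BMO(\bd,\B^*)$. This space is the dual of $H^1(\bd,\B)$, since
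$\B$ is reflexive (see \cite{Bl}). So $T$ and $T^{-1}$ are bounded in the $H^1$ norm on the dense
subspace $L^s(\bd,\B)$. Exchanging $\B$ and $\B^*$ completes the proof of $(a)$.

\subsection{}
We turn to $(b)$ and $(c)$. Cotlar's inequality is a pointwise estimate, so it passes to $\B$-valued
functions by applying functionals. Together with Theorem~\ref{Th:A} and the usual estimate on atoms,
it gives
$$\|(\nabla\mathcal Sf)^*\|_p\le C\|f\|_p,\qquad\|(\nabla\mathcal Sf)^*\|_1\le C\|f\|_{H^1}.$$
By density, the scalar formulas for the nontangential limits remain valid. If $g$ has mean zero, so
does $T_-^{-1}g$. Hence $u=\mathcal ST_-^{-1}g$ solves the problem in $(b)$.

For $(c)$, we may assume that $g\in W^{1,p}(\bd)\otimes\B$ and that $g$ has mean zero. By
Theorem~\ref{Th:B}, $g$ is the trace of $u=\mathcal Sf$ for some $f\in L^p(\bd)\otimes\B$. By the
scalar estimate and Poincar\'e's inequality, $\|\Pi f\|\le C\|\nabla_{\tan}g\|_p$.

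Let $\mathcal D$ be the double layer potential. Green's formula
$u=\mathcal Dg-\mathcal S\partial_\nu u$ gives $\mathcal Dg=\mathcal ST_+f$ in $\Omega$. Therefore
$$T_-T_+f=\partial_\nu\mathcal Dg+\Pi f .$$
An integration by parts expresses $\nabla\mathcal Dg$ through gradients of single layer potentials of
the tangential derivatives $(\nu_i\partial_j-\nu_j\partial_i)g$ (see \cite{Ve}). So Theorem~\ref{Th:A}
gives $\|\partial_\nu\mathcal Dg\|_p\le C\|\nabla_{\tan}g\|_p$. By $(a)$,
$\|f\|_p\le C\|\nabla_{\tan}g\|_p$, which is the required estimate. In both problems, uniqueness
follows from Theorem~\ref{Th:B} by applying functionals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Th:3}}\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem~\ref{Th:2}, $(i)$ implies the other three assertions. For the converses we blow up the
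domain.

Choose coordinates so that $0\in\bd$ and $\Omega$ is locally the set $\{t>\varphi(x)\}$, where $0$ is
a Lebesgue point of $\nabla\varphi$. As $\eps\to0$, the surfaces $\eps^{-1}\bd$ converge locally
uniformly to a hyperplane, and their normals converge locally in mean. After a rotation, the limit
domain is $\R^{n+1}_+$. Consider a finite sum
$$u_0(X)=\sum_i\Gamma(X-X_i)b_i,\qquad X_i=(x_i,-t_i),\quad t_i>0,\quad b_i\in\B .$$
For small $\eps$, the function $u_\eps(X)=\eps u_0(X/\eps)$ is harmonic near $\overline\Omega$. On
$\{t=0\}$ we have
\begin{equation}\label{hform}
 \partial_tu_0=h:=\tfrac12\sum_iP_{t_i}(\cdot-x_i)b_i ,
\end{equation}
where $P_t$ is the Poisson kernel. Up to sign, $\nabla_xu_0$ is the vector $\mathcal Rh$ of Riesz
transforms of $h$.

\subsection{}
Suppose that $(ii)$ or $(iii)$ holds. We apply it to $u_\eps$, rescale, and let $\eps\to0$. The tails
of the integrals are uniformly small, because $\nabla u_0=O(|X|^{-n})$ and $p>1$. We obtain
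$$\|\mathcal Rh\|_p\le C\|h\|_p\qquad\text{or}\qquad\|h\|_p\le C\|\mathcal Rh\|_p ,$$
respectively. Poisson kernels span a dense subspace of $L^p(\R^n)$. So the inequality holds for all
$h\in L^p(\R^n)\otimes\B$.

Take $h(x)=h_0(x_1)\phi(\eta x_2,\dots,\eta x_n)$, where
$\hat h_0\in C_c^\infty(\R\setminus\{0\})\otimes\B$ and $\hat\phi\in C_c^\infty(\R^{n-1})$. Letting
$\eta\to0$, we obtain the same inequality for $h_0$, with the Hilbert transform $\mathcal H$ in place
of $\mathcal R$. Since $\mathcal H^2=-I$, in either case $\mathcal H$ is bounded on $L^p(\R,\B)$. So
$\B$ is UMD.

\subsection{}
Suppose that $(iv)$ holds. We now require $\sum_ib_i=0$, so that $\nabla u_0=O(|X|^{-n-1})$. The
function $\partial_\nu u_\eps$ has mean zero. After rescaling, it is a multiple of a molecule, and its
$H^1$ norm is controlled by its $L^2$ norm with the weight $(1+|X|)^{n+1}$. Letting $\eps\to0$, we get
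$$\|\mathcal Rh\|_1\le C\big\|(1+|x|)^{(n+1)/2}h\big\|_2$$
for every $h$ of the form \eqref{hform} with mean zero.

Let $g$ be an atom with finite dimensional range, associated with the unit ball. Then $P_t*g\to g$ in
the weighted norm as $t\to0$, and $P_t*g$ is a limit in that norm of such functions $h$. By Fatou's
lemma, $\|\mathcal Rg\|_1\le C$. By translation and dilation the same holds for all atoms.

Vector valued Calder\'on-Zygmund theory (\cite[Theorem 4.1]{MTX}) now shows that $\mathcal R$ is
bounded on $L^p(\R^n,\B)$. As above, it follows that $\B$ is UMD.

\end{document}
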